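\documentclass[letterpaper]{scrartcl}
\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Add}{\mathsf{A}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Convergence Rate and a Fingering Threshold for Extended-Source DLA with Surface Tension}
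\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
In diffusion limited aggregation (DLA), random walkers stick to a cluster from the outside. Unlike internal DLA, this model is associated with an unstable free boundary problem. Kadanoff and Liang proposed that letting particles detach and walk again supplies surface tension, so that the process simulates viscous fingering. We prove this for a corner-growth version of their model on a cylinder. For an extended source, the front converges to a Hele-Shaw flow with explicit surface tension for as long as that flow is smooth. On a lattice of mesh $1/m$, the error is at most of order $\sqrt{\log m/m}$, and the exponent $1/2$ is optimal. For a flat front, we find a sharp threshold in the flux. Above it, microscopic noise produces macroscopic ripples at an explicit multiple of $\log m$, with the most unstable wavelength and a Gaussian amplitude.
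\end{abstract}

\tableofcontents

\section{Introduction}
Diffusion limited aggregation (DLA), introduced by Witten and Sander \cite{WS}, grows a cluster by releasing random walkers outside it and freezing each one where it meets the cluster. In internal DLA (IDLA), the walkers start inside instead. Paterson \cite{Pat} observed that the two models imitate the same continuum problem, Hele-Shaw flow, run in opposite directions. In the IDLA direction the front is smoothed. In the DLA direction it breaks into fingers, by the instability of Saffman and Taylor \cite{ST} and of Mullins and Sekerka \cite{MS}.

On the stable side, this correspondence is well understood. Lawler, Bramson, and Griffeath \cite{LBG} showed that IDLA from a point converges to a ball, and its fluctuations are now known to be at most logarithmic \cite{JLS,AG}. Levine and Peres \cite{LP} identified the scaling limit for extended sources. Darrow \cite{Dar} then proved a convergence rate of $m^{-3/5}$ in the plane, on a lattice of mesh $1/m$, assuming that the limiting flow is smooth and that the sources stay away from the front.

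Much less is known on the unstable side, where the limiting equation is ill-posed. For DLA itself, the main rigorous results are bounds, such as Kesten's bound on the radius \cite{Kes} and the recent lower bound of Dembo and Junge \cite{DJ} on the size of the boundary. Some conformal models converge to disks \cite{NT}, while scaling limits of multi-particle DLA can fail to solve the expected Stefan problem \cite{NSZ}. In experiments, the instability is tempered by surface tension. Kadanoff \cite{Kad} and Liang \cite{Lia} proposed to build this effect into DLA through a second family of walkers, which leave the front and return to it. Their algorithm produces Saffman--Taylor fingers in simulations \cite{BKLST}, but we know of no published proof that it, or a variant, converges to the flow it is meant to simulate.

In this paper, we give such a proof for a simple version of the model, in which particles attach at concave corners of the cluster and detach from convex ones. The rule computes no curvature and uses no noise reduction; surface tension comes from the entropy of the front. Under hypotheses parallel to those of \cite{Dar}, we show that the front stays within $O(\sqrt{\log m/m})$ of a Hele-Shaw flow with surface tension. We then show that the random model undergoes the Saffman--Taylor instability. A flat front driven above an explicit critical flux becomes macroscopically wavy at time $\frac{1}{2\omega}\log m+O(1)$, where $\omega$ is the largest linear growth rate.

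The methods used for IDLA are not available here, since the process is neither abelian nor monotone and its front can retreat. Moreover, each jump rate is a harmonic measure in a random domain, and the motion of the front is a small difference between very large rates of detachment and attachment. We address this in two steps. First, a discrete Green's formula replaces the current of walkers by an explicit current, with an error measured in the norm dual to their Dirichlet energy. Second, we choose the explicit current so that its effect on a product measure can be computed directly, up to quadratic errors.

Several ingredients come from earlier work. Our comparison with product measures is an $L^2$ form of Yau's relative entropy method \cite{Yau}, and the quantitative use of flows follows Jara and Menezes \cite{JM}. The exponential weight in our current is a version of G\"artner's microscopic Cole--Hopf transform \cite{Gar}. The Feynman--Kac and one-block arguments are standard in hydrodynamics \cite{KL}, and we use harmonic martingales in the spirit of \cite{JLS,Dar}. The closest results we know concern corner flips without transport of mass, which lead to curvature flows \cite{Spo,LST}, and escape from an unstable state at logarithmic times in a reaction--diffusion system \cite{DPPV}.

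Sections 2 and 3 describe the model and state our results. Section 4 proves the estimate on currents, and Section 5 turns it into a bound on probabilities. Sections 6 and 7 prove the two theorems, and Section 8 discusses what remains open.

\section{Background on extended-source DLA with surface tension}
Let $m$ be an even integer and $\TT=\mathbb{R}/\mathbb{Z}$. Our \emph{sites} are the points $(j/m,n/m)\in\TT\times\mathbb{R}$ with $j+n$ odd, and two sites are adjacent if they differ by $(\pm1,\pm1)/m$. This is a square lattice turned by $45^\circ$. Each site is the center of a square \emph{cell} of area $2/m^2$.

\begin{definition}
An \emph{interface} is a continuous function $\eta:\TT\to\mathbb{R}$ with slope $\xi_j\in\{\pm1\}$ on each interval $[j/m,(j+1)/m]$, such that $m\eta(j/m)+j$ is even. Sites below its graph are \emph{occupied}, and sites above are \emph{vacant}.

Column $j$ is a \emph{valley} if $(\xi_{j-1},\xi_j)=(-1,1)$, and its lowest vacant site is then \emph{addable}. It is a \emph{peak} if $(\xi_{j-1},\xi_j)=(1,-1)$, and its highest occupied site is then \emph{removable}. The sets $\Add(\eta)$ and $\Rem(\eta)$ of addable and removable sites have the same size $N(\eta)$. We write $\eta+z$ or $\eta-z$ for the result of adding or removing $z$, and call either change a \emph{flip}.
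\end{definition}

\begin{definition}[DLA with surface tension]
Fix a smooth source density $\sigma(x,y,t)\geq0$. The interface $\eta_t$ evolves by two kinds of instantaneous moves.
\begin{enumerate}
\item \emph{Arrivals.} Particles appear at the points of a Poisson process of intensity $\frac12m^2\sigma\,dx\,dy\,dt$. Each starts from the center of its cell, and is discarded if that site is occupied. It performs a simple random walk on the graph of vacant sites, and it occupies the first addable site that it reaches.
\item \emph{Rearrangements.} At rate $\frac12m^3$, each $z\in\Rem(\eta)$ releases its particle. The particle walks from $z$ on the vacant sites of $\eta-z$, and it occupies the first site of $\Add(\eta-z)$ that it visits at a positive time.
\end{enumerate}
\end{definition}

All walks terminate, because the graph of vacant sites is recurrent. The factor $m^3$ makes the capillary length comparable to the width of the cylinder. The scaling limit is the following free boundary problem, in which $u$ measures the excess density of walkers.

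\begin{definition}
A \emph{smooth flow} with source $\sigma$ is a smooth function $h:\TT\times[0,T_*)\to\mathbb{R}$ with $|h_x|<1$, together with bounded functions $u(\cdot,t)$, such that
\begin{equation}\label{HS}
-\Delta u=\sigma\ \text{ on }\{y>h\},\qquad u=\kappa:=-\frac{h_{xx}}{1-h_x^2}\ \text{ and }\ \partial_th=u_y-h_xu_x\ \text{ on }\{y=h\}.
\end{equation}
We require that, over each compact time interval, $\sigma$ is supported in a compact subset of $\{y>h(x,t)\}$.
\end{definition}

This is Hele-Shaw flow in the unstable direction, with an anisotropic surface tension. As in \cite{Dar}, we take a smooth flow as given; see \cite{ES,Ngu} for existence theory in the isotropic case. The following examples show that there are many such flows.

\begin{example}\label{flat}
Let $\sigma=Q\sigma_0(y-Qt)$, where $Q>0$ and $\sigma_0$ is a smooth probability density supported in $(1,2)$. Then $h=Qt$ is a smooth flow, with $u=Q(y-Qt)$ for $y\leq Qt+1$. As long as the cluster lies below the source, translation invariance shows that the arrivals have the same law as walkers from infinity.
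\end{example}

\begin{example}
Let $h$ be real-analytic on $\TT\times[0,1]$, with $|h_x|<1$ and $\partial_th>0$. Then $h(x,Qt)$ is a smooth flow for a suitable source, once $Q$ is large. Indeed, the Cauchy--Kovalevskaya theorem gives a harmonic $u$ satisfying both boundary conditions in a thin strip independent of $Q$. For large $Q$, it exceeds $\max\kappa+2$ on the upper edge of the strip. Take a smooth concave $\phi$ that is the identity below $\max\kappa+1$ and constant above $\max\kappa+2$. Then $\phi(u)$, continued as a constant, solves \eqref{HS} with $\sigma=-\phi''(u)|\nabla u|^2\geq0$.
\end{example}

Finally, we discretize the initial front. Let $\bP_t$ be the law of independent signs $\xi_0,\dots,\xi_{m-1}$ with means $h_x((j+\frac12)/m,t)$. We sample the slopes of $\eta_0$ from $\bP_0$ conditioned on $\sum_j\xi_j=0$, and we place $\eta_0$ vertically so that $0\leq\int(\eta_0-h(\cdot,0))<2/m$. By the local central limit theorem, the conditioning event has probability at least $c/\sqrt m$. In Example \ref{flat}, the slopes are those of a uniformly random closed lattice path.

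\section{Main results}
Write $w(x,t)=\eta_t(x)-h(x,t)$ for the fluctuation of the front. Our first result is a scaling limit with a nearly optimal rate.

\begin{theorem}\label{rate}
Let $h$ be a smooth flow and $T<T_*$. There are constants $C,c,\eps_0>0$ such that, for large $m$:
\begin{enumerate}
\item If $\sqrt{\log m/m}\leq\eps\leq\eps_0$, then
\[\PP\Big[\sup_{t\leq T}\|w(\cdot,t)\|_\infty>C\eps\Big]\leq e^{-m\eps^2}.\]
\item For every $t\leq T$, we have $\PP\big[\|w(\cdot,t)\|_\infty\leq c(m\log m)^{-1/2}\big]\leq2/m$.
\end{enumerate}
\end{theorem}

Our second result follows the flat front beyond bounded times. Linearizing \eqref{HS} about $h=Qt$, the mode $e^{2\pi ikx}$ with $k\geq1$ grows at rate
\[\omega_k=2\pi k\,(Q-4\pi^2k^2).\]

\begin{theorem}\label{finger}
Consider the flat flow of Example \ref{flat}.
\begin{enumerate}
\item If $Q\leq4\pi^2$, then for all $A,\beta>0$,
\[\PP\Big[\sup_{t\leq A\log m}\|w(\cdot,t)\|_\infty>m^{-1/2+\beta}\Big]\to0.\]
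\item Let $Q>4\pi^2$, and suppose that $\omega=\max_k\omega_k$ is attained at a single $k_*$; this excludes only a discrete set of $Q$. Set $t_m=\frac1{2\omega}\log m$, and let $Z$ be a centered, rotation-invariant complex Gaussian with
\[\mathbb{E}|Z|^2=\frac{Q}{4\pi^2k_*^2\,(Q-4\pi^2k_*^2)}.\]
With $d_P$ the Prokhorov distance between laws on $C(\TT)$,
\[\lim_{s\to\infty}\limsup_{m\to\infty}d_P\Big(e^{\omega s}w(\cdot,t_m-s),\ 2\Re\big(Ze^{2\pi ik_*x}\big)\Big)=0.\]
Moreover, let $\tau_a$ be the first time at which $\|w\|_\infty\geq a$. For every $\beta>0$ and all small enough $a>0$, there is a $C$ such that $\PP[|\tau_a-t_m|>C]\leq\beta$ for large $m$.
\end{enumerate}
\end{theorem}

\subsection{Overview of notation}
We fix a smooth flow, take $m$ large, and often suppress the time $t$. Constants may depend on the flow, the time horizon, and the test functions in use, but not on $m$ or on the interface. In Example \ref{flat}, they are uniform in time. Set
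\[\lambda=\operatorname{artanh}h_x,\qquad\chi=\tfrac14(1-h_x^2),\qquad\text{so that}\quad\kappa=-\lambda_x=-\frac{h_{xx}}{4\chi},\quad\chi_x=2\kappa h_x\chi.\]
A function of $x$ is evaluated at a site through the site's first coordinate. For a function $\phi$ on the columns and $-m/2<k\leq m/2$, write
\[\hat\phi(k)=\frac1m\sum_j\phi(j/m)e^{-2\pi ikj/m},\qquad\bar\phi=\hat\phi(0),\qquad\|\phi\|_s^2=\sum_k(1+|k|)^{2s}|\hat\phi(k)|^2.\]
For an interface $\eta$, let $w=\eta-h$, and let $\nu$ be the indicator of the valleys minus $\chi$. We measure the distance from $\eta$ to the flow by
\[\Gamma=\bar w^2+\Gamma^\circ,\qquad\Gamma^\circ=\frac1m+\|w-\bar w\|_\infty^2+\|w-\bar w\|_{1/2}^2+\|\nu\|_{-1/2}^2.\]
The supremum here is over columns, which changes it by $O(1/m)$. For $k\neq0$, the coefficient $\hat w(k)$ is $(e^{2\pi ik/m}-1)^{-1}$ times the corresponding coefficient of the increments of $w$. We use this formula to define $\Gamma^\circ$ for all sequences of slopes, closed or not.

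Let $\psi(\eta)$ be the probability of the slopes of $\eta$ under $\bP_t$. Thus $\psi=\prod_je^{\lambda_j\xi_j}/(2\cosh\lambda_j)$, where $\lambda_j=\lambda((j+\frac12)/m)$. For $z\in\Add(\zeta)$,
\begin{equation}\label{rho}
\psi(\zeta+z)=\rho(z)\psi(\zeta),\qquad\rho(x):=e^{2\lambda(x-\frac1{2m})-2\lambda(x+\frac1{2m})}=e^{2\kappa(x)/m+O(m^{-3})}.
\end{equation}
Since $\partial_t\lambda=\partial_th_x/(4\chi)$, the midpoint rule gives
\begin{equation}\label{dpsi}
\partial_t\log\psi=m\Lambda_{\partial_th}+O(1/m),\qquad\text{where }\ \Lambda_v(\eta):=\int_\TT\frac{v_xw_x}{4\chi}\,dx.
\end{equation}

\subsection{Required lemmas}
We start with some elementary properties of these norms.

\begin{lemma}\label{basic}
Let $\phi$ be Lipschitz on $\TT$, with its supremum included in its Lipschitz norm.
\begin{enumerate}
\item $\|\phi F\|_{1/2}\leq C\|\phi\|_{\mathrm{Lip}}\|F\|_{1/2}$ for every function $F$ on the columns.
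\item Both $\frac1m\sum_{\Add(\eta)}\phi$ and $\frac1m\sum_{\Rem(\eta)}\phi$ equal $\int\phi\chi+O(\Gamma^{1/2}\|\phi\|_{\mathrm{Lip}})$.
\item A flip changes $\bar w$ and $\sqrt{\Gamma^\circ}$ by $O(\sqrt{\log m}/m)$. In particular, it changes $\Gamma$ by a factor $1+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The bound is clear for $\|\cdot\|_0$, and the product rule gives it for $\|\cdot\|_1$. Interpolate.

(b) For $\Add$, use $|\frac1m\sum\phi\nu|\leq\|\phi\|_{1/2}\|\nu\|_{-1/2}$. For $\Rem$, sum by parts using
\begin{equation}\label{grad}
\mathbf 1_{\text{peak}}(j)-\mathbf 1_{\text{valley}}(j)=\tfrac12(\xi_{j-1}-\xi_j).
\end{equation}

(c) A flip changes $w$ by $2/m$ in one column and changes $\nu$ in at most three. Their Fourier coefficients therefore change by $O(m^{-2})$ and $O(m^{-1})$, respectively.
\end{proof}

Fix $c_0>0$ so small that, whenever $\Gamma\leq2c_0$, we have $|w|\leq\frac12$ and $N\geq cm$, and every cell meeting the support of $\sigma$ is vacant. Call an interface \emph{regular} if $\Gamma\leq c_0$. At most $Cm$ regular interfaces share the same slopes.

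Next, recall the Hanson--Wright inequality \cite[Theorem 1.1]{RV}. If the $X_j$ are independent and centered, with $|X_j|\leq2$, then for any real matrix $\mathbf S$,
\begin{equation}\label{HW}
\PP\big[|X^{\mathsf T}\mathbf SX-\mathbb EX^{\mathsf T}\mathbf SX|>r\big]\leq2\exp\Big(-c\min\Big\{\frac{r^2}{\|\mathbf S\|_{HS}^2},\frac r{\|\mathbf S\|}\Big\}\Big).
\end{equation}
In particular, $\PP[|\mathbf TX|^2>r]\leq2e^{-cr/\|\mathbf T\|^2}$ for any matrix $\mathbf T$ and any $r\geq8\|\mathbf T\|_{HS}^2$.

\begin{lemma}\label{conc}
For $r\geq C\log m/m$, we have $\bP_t[\Gamma^\circ\geq r]\leq e^{-cmr}$.
\end{lemma}
\begin{proof}
The increments of $w$ are $X_j/m+O(m^{-3})$, where $X_j$ is $\xi_j$ minus its mean. Up to a negligible deterministic term, $\hat w(k)$ is therefore $O(1/|k|)$ times $\hat X(k)$. By Parseval's identity, $\|w-\bar w\|_{1/2}=|\mathbf TX|+O(1/m)$ for a matrix with
\[\|\mathbf T\|^2\leq C/m,\qquad\|\mathbf T\|^2_{HS}\leq C\log m/m.\]
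The values of $\nu$ have mean $O(1/m)$, and they are independent within each parity class of columns. The same matrix bounds thus apply to the contribution of each class to $\|\nu\|_{-1/2}$. Now use \eqref{HW}.

Finally, each value of $w-\bar w$ is $\sum_jc_jX_j+O(1/m)$ with $\sum c_j^2\leq C/m$. Hoeffding's inequality and a union bound control the supremum.
\end{proof}

\section{Small fluctuations imply smooth currents}
In this section, time is fixed. We show that, on a regular interface, the current of walkers can be replaced by an explicit one, at a cost controlled by $\Gamma$.

\subsection{The discrete harmonic extension $H_\zeta$}
For functions $F,F'$ on the vacant sites of $\zeta$, let $\cE_\zeta(F,F')$ be the sum of $\nabla F\,\nabla F'$ over edges between vacant sites, and let $\cE_\zeta(F)=\cE_\zeta(F,F)$. For $q:\Add(\zeta)\to\mathbb{R}$, let $H_\zeta q(z)$ be the mean of $q$ at the first addable site hit by a walk from $z$. By recurrence, this is the extension of $q$ with least energy.

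Every addable site has two vacant neighbors. Let $c_\zeta(z,z')$ be twice the probability that a walk from $z\in\Add(\zeta)$ first returns to $\Add(\zeta)$ at $z'$. This kernel is symmetric, and summation by parts gives
\begin{equation}\label{Q}
\cQ_\zeta(q,q'):=\cE_\zeta(H_\zeta q,H_\zeta q')=\frac12\sum_{z,z'}c_\zeta(z,z')\,(q(z)-q(z'))\,(q'(z)-q'(z')).
\end{equation}
A rearrangement takes $\zeta+z$ to $\zeta+z'$ at rate $\frac14m^3c_\zeta(z,z')$. Walkers arrive at a site $z$ at rate $\sigma^m(z)$, the average of $\sigma$ over its cell. For a function $F$ of the interface, write $F^\zeta(z)=F(\zeta+z)$. The generator $\cL=\cL^{\rm re}+\cL^{\rm ar}$ then satisfies
\begin{equation}\label{gen}
\sum_\eta f(\eta)\cL^{\rm re}F(\eta)=-\frac{m^3}4\sum_\zeta\cQ_\zeta(f^\zeta,F^\zeta),\qquad
\cL^{\rm ar}F(\zeta)=\sum_z\sigma^m(z)\,H_\zeta\big[F^\zeta-F(\zeta)\big](z).
\end{equation}

For $F$ on the vacant sites and $r\geq0$, let $F_r(j/m)=F(j/m,\zeta(j/m)+(2r+1)/m)$. Thus $F_0$ records $F$ on the lowest vacant site of each column.

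\begin{lemma}\label{trace}
The following hold uniformly in $\zeta$.
\begin{enumerate}
\item $\|F_0-\bar F_0\|_{1/2}^2\leq C\cE_\zeta(F)$. Conversely, every $\phi$ equals $F_0$ for some $F$ with $\cE_\zeta(F)\leq C\|\phi\|_{1/2}^2$.
\item $\|F_r-F_0\|_0^2\leq Cr\cE_\zeta(F)/m$ and $(\osc F_0)^2\leq m\cE_\zeta(F)$.
\item If $\Psi$ is $C^2$ on $\{|y-h|\leq1\}$ and vanishes on $\{y=h\}$, and if $\Gamma(\zeta)\leq2c_0$, then $\|\Psi_0\|_{1/2}^2\leq C\Gamma(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Label the vacant sites by $(j,r)$. The edges join $(j,r)$ to $(j+1,r)$, and they also join $(j,r+1)$ to $(j+1,r)$ if $\xi_j=1$, or $(j,r)$ to $(j+1,r+1)$ if $\xi_j=-1$. Hence $\cE_\zeta$ is comparable, with absolute constants, to the energy on the ordinary grid $(\mathbb{Z}/m)\times\mathbb{Z}_{\geq0}$. On that grid, the harmonic extension of the $k$th Fourier mode decays at a rate comparable to $|k|/m$ per row, so its energy is comparable to $|k|$.

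(b) Apply Cauchy--Schwarz along the columns and along the row $r=0$.

(c) We have $\Psi_0=\phi\,(w+1/m)$, where $\phi(x)=\int_0^1\Psi_y(x,h+s(w+1/m))\,ds$ is uniformly Lipschitz. Apply Lemma \ref{basic}(a).
\end{proof}

Call a function $g\geq0$ of the interface \emph{admissible} if it is supported on regular interfaces. For such $g$, write
\[\av{F}=\sum_\eta\psi(\eta)g(\eta)^2F(\eta),\qquad\|g\|^2=\av1,\qquad\cD(g)=m^3\sum_\zeta\psi(\zeta)\cQ_\zeta(g^\zeta,g^\zeta).\]
Every $\zeta$ that contributes to a sum below is within one flip of a regular interface, so it has $\Gamma(\zeta)\leq2c_0$.

\begin{lemma}\label{osc}
Let $g$ be admissible. For $p\in[0,1]$, $\alpha>0$, and large $m$,
\[\sum_\zeta\psi(\zeta)\Gamma(\zeta)^p\min(g^\zeta)^2\leq C\av{\Gamma^p},\qquad m\sum_\zeta\psi(\zeta)\osc\,(g^\zeta)^2\leq\alpha\cD(g)+C_\alpha\|g\|^2.\]
\end{lemma}
\begin{proof}
Bound the minimum by the average over $\Add(\zeta)$, and sum over $\eta=\zeta+z$. Each $\eta$ occurs $N(\eta)$ times, and $\psi$, $\Gamma$, and $N$ change by bounded factors under a flip. This gives the first bound.

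For the second, write $\cQ=\cQ_\zeta(g^\zeta,g^\zeta)$. By Lemma \ref{trace}(b),
\begin{equation}\label{maxg}
\max g^\zeta\leq\min g^\zeta+\sqrt{m\cQ}.
\end{equation}
Hence $m\osc\,(g^\zeta)^2\leq2m^{3/2}\sqrt{\cQ}\min g^\zeta+m^2\cQ\leq\alpha m^3\cQ+C_\alpha\min(g^\zeta)^2$.
\end{proof}

By a \emph{potential}, we mean a bounded smooth function $u$ on $\{y\geq h-1\}$, with exponentially decaying derivatives, such that $-\Delta u=\sigma_u$ on $\{y\geq h\}$, where $\sigma_u$ is either $\sigma$ or $0$. Its \emph{velocity} is $v=(u_y-h_xu_x)|_{y=h}$, and the divergence theorem gives $\int v=\iint\sigma_u$. Any smooth extension of the solution of \eqref{HS} is a potential, with velocity $\partial_th$.

\begin{lemma}[Green's formula]\label{green}
Let $u$ be a potential, let $\Gamma=\Gamma(\zeta)\leq2c_0$, and let $F$ have finite energy. Then
\[\bigg|\cE_\zeta(u,F)-\frac2{m^2}\sum_z\sigma_u^m(z)F(z)+\frac1m\sum_{z\in\Add(\zeta)}\frac{v(z)}{\chi(z)}F(z)\bigg|\leq C\Gamma^{1/2}\|F_0\|_{1/2}+C\Gamma\,\cE_\zeta(F)^{1/2}.\]
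\end{lemma}
\begin{proof}
Summing by parts, $\cE_\zeta(u,F)$ is the sum over vacant $z$ of
\[F(z)\sum_{z'\sim z}(u(z)-u(z'))\;-\;F(z)\sum_{z'\sim z,\ z'\text{ occupied}}(u(z)-u(z')).\]

The first inner sum equals $2m^{-2}\sigma_u^m(z)+O(m^{-4}e^{-c(y-h)})$. For sites below the graph of $h$ there is a further error $O(m^{-2}\Gamma^{1/2})$, and such sites lie in the lowest $Cm\Gamma^{1/2}$ rows. By Lemma \ref{trace}(b), these errors contribute at most $C\Gamma(\|F_0\|_0+\cE_\zeta(F)^{1/2})$.

Between columns $j$ and $j+1$, exactly one edge joins a vacant site $z$ to an occupied site $z'$, and $z-z'=(-\xi_j,1)/m$. The site $z$ is the lowest vacant site of one of these two columns. Shifting $F_0$ by one column changes it by at most $Cm^{-1/2}\|F_0\|_{1/2}$ in the norm $\|\cdot\|_0$. So the boundary terms add up to
\[-\frac1m\sum_j(u_y-\xi_ju_x)F_0(j/m)+O(\Gamma^{1/2}\|F_0\|_{1/2}),\]
with the derivatives evaluated at $(j/m,h(j/m))$.

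Now $u_y-\xi_ju_x=v-u_x\,m\nabla w+O(1/m)$, where $\nabla w$ is the increment of $w$ from column $j$ to column $j+1$. Also $v=(v/\chi)(\mathbf 1_{\rm valley}-\nu)$. Both $m\nabla w$ and $\nu$ have $\|\cdot\|_{-1/2}$ norm at most $C\Gamma^{1/2}$, so Lemma \ref{basic}(a) finishes the proof.
\end{proof}

\subsection{The explicit current $a_\zeta$}
Lemma \ref{green} suggests a current close to $v/(m\chi)$ into each addable site. We need two adjustments to this guess. The first is an exponential weight,
\[V(x,y)=\frac{v(x)}{\chi(x)}\,e^{-\kappa(x)(y-h(x))},\]
which compensates for the factor $\rho$ in \eqref{rho}. The second fixes the total current. For a site $z$ in column $j$, set
\[d_z=d_j=\tfrac12(\xi_{j-2}-\xi_{j+1}),\qquad\mu_\zeta(z)=1+\frac{d_z}{2N(\zeta)}.\]
Inspecting columns $j-1$, $j$, and $j+1$ shows that $N(\eta-z)=N(\eta)+d_z$ for $z\in\Rem(\eta)$. The flip at $z$ does not change $d_z$. Define
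\begin{equation}\label{adef}
a_\zeta(z)=\frac1m\big(V(z)-\theta(\zeta)\big)\mu_\zeta(z),\qquad z\in\Add(\zeta),
\end{equation}
where $\theta(\zeta)$ is chosen so that $\sum_za_\zeta(z)=\int v$. When $\Gamma(\zeta)\leq2c_0$, Lemma \ref{basic}(b) gives $\theta=O(\Gamma^{1/2})$, and hence
\begin{equation}\label{aclose}
m\,a_\zeta=v/\chi+O(\Gamma^{1/2}).
\end{equation}

\begin{lemma}\label{div}
For regular $\eta$,
\[\mathsf D(\eta):=\sum_{z\in\Rem(\eta)}\frac{m\,a_{\eta-z}(z)}{\rho(z)}-\sum_{z\in\Add(\eta)}m\,a_\eta(z)=2\Lambda_v(\eta)+O(\Gamma).\]
\end{lemma}
\begin{proof}
\emph{Step 1: removing the normalization.} Write $\theta=\theta(\eta)$ and $N=N(\eta)$. Removing $z$ changes the addable set only in three adjacent columns, and it changes its size by $d_z$. It therefore changes $\sum_{\Add}(V-\theta)\mu$, with $\theta$ held fixed, by $(V(z)-\theta)d_z+O(1/m)$. Since $\sum_\Add\mu=N+O(1)$,
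\[\theta(\eta-z)=\theta+(V(z)-\theta)\,d_z/N+O(m^{-2}).\]
It follows that $m\,a_{\eta-z}(z)=(V(z)-\theta)(1-d_z/2N)+O(m^{-2})$. Using $|\Add|=|\Rem|$, we get
\[\mathsf D=\Big[\sum_\Rem\frac V\rho-\sum_\Add V\Big]-\theta\sum_\Rem\Big(\frac1\rho-1\Big)-\frac1{2N}\sum_{\Add\cup\Rem}(V-\theta)\,d+O(1/m).\]

The second term is $O(\Gamma)$. Indeed, $\theta=O(\Gamma^{1/2})$, and
\[\sum_\Rem(1/\rho-1)=-2\int\kappa\chi+O(\Gamma^{1/2})=O(\Gamma^{1/2}),\]
because $\kappa\chi=-h_{xx}/4$.

For the third term, column $j$ is a peak or valley exactly when $\frac12(1-\xi_{j-1}\xi_j)=1$, and
\[2d_j(1-\xi_{j-1}\xi_j)=(\xi_{j-2}-\xi_{j+1})-(\xi_{j-2}\xi_{j-1}\xi_j-\xi_{j-1}\xi_j\xi_{j+1}).\]
This is a discrete gradient of a bounded sequence, while $V$ is Lipschitz along $\eta$. Summing by parts, the third term is $O(1/m)$.

\emph{Step 2: the main term.} Let $p_j=(j/m,\eta(j/m))$ and $\tilde V=Ve^{-\kappa/m}$. An addable site lies at distance $1/m$ above $p_j$, so there $V=\tilde V(p_j)$. A removable site lies at distance $1/m$ below $p_j$, so there $V/\rho=\tilde V(p_j)+O(m^{-3})$ by \eqref{rho}. By \eqref{grad}, the bracket equals, up to $O(m^{-2})$,
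\[\frac12\sum_j\tilde V(p_j)(\xi_{j-1}-\xi_j)=\frac12\sum_j\xi_j\big(\tilde V(p_{j+1})-\tilde V(p_j)\big)=\frac12\int_\TT\eta_x\,(\tilde V_x+\tilde V_y\eta_x)\,dx.\]
Since $\eta_x^2=1$, this is $\frac12\Phi[\eta]+O(1/m)$, where
\[\Phi[\eta]:=\int_\TT(V_x\eta_x+V_y)(x,\eta(x))\,dx.\]
By Green's theorem,
\[\Phi[\eta]=\Phi[h]+\int_\TT\int_{h(x)}^{\eta(x)}(V_{yy}-V_{xx})\,dy\,dx.\]

Put $V^0=v/\chi$. On the graph of $h$, we have $V_x=V^0_x+\kappa h_xV^0$ and $V_y=-\kappa V^0$. Using $\kappa(h_x^2-1)=h_{xx}$, we find $\Phi[h]=\int(V^0h_x)_x=0$. On the same graph,
\[V_{xx}-V_{yy}=V^0_{xx}+2\kappa h_xV^0_x+\big(2\kappa_xh_x+\kappa h_{xx}+\kappa^2(h_x^2-1)\big)V^0=\big(V^0_x+2\kappa h_xV^0\big)_x=\Big(\frac{v_x}\chi\Big)_x.\]
Thus $\Phi[\eta]=-\int(v_x/\chi)_x\,w+O(\|w\|_\infty^2)=4\Lambda_v(\eta)+O(\Gamma)$.
\end{proof}

\subsection{First estimate}
Let $u$ be a potential. Let $P$ be a function on $\{|y-h|\leq1\}$, bounded in $C^2$ uniformly in $m$, whose restriction to the graph of $h$ is within $O(1/m)$ of that of $u$ in $C^1$. Define the true current $J_\zeta$ on $\Add(\zeta)$ by
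\[\sum_zJ_\zeta(z)q(z)=\frac2{m^2}\sum_z\sigma_u^m(z)H_\zeta q(z)-\cQ_\zeta(P,q).\]
Taking $q=1$ shows that $J_\zeta$ has total $\int v$, just as $a_\zeta$ does. For admissible $g$, set
\[\cT(g)=\frac{m^2}2\sum_\zeta\psi(\zeta)\sum_{z\in\Add(\zeta)}J_\zeta(z)\big(g(\zeta+z)^2-g(\zeta)^2\big).\]

\begin{lemma}\label{first}
For every $\alpha>0$, large $m$, and admissible $g$,
\[\big|\cT(g)-m\av{\Lambda_v}\big|\leq\alpha\cD(g)+C_\alpha\,m\av\Gamma.\]
\end{lemma}
\begin{proof}
We first claim that, for all $q$,
\begin{equation}\label{dual}
\Big|\sum_z(J_\zeta-a_\zeta)(z)\,q(z)\Big|\leq C\,\Gamma(\zeta)^{1/2}\,\cQ_\zeta(q,q)^{1/2}.
\end{equation}
Neither side changes if we add a constant to $q$. So we may assume that $F=H_\zeta q$ has $\bar F_0=0$, and then $\|F_0\|_{1/2}^2\leq C\cQ_\zeta(q,q)$. Since $\cE_\zeta(u,F)=\cQ_\zeta(u,q)$,
\[\sum_zJ_\zeta q=\frac2{m^2}\sum_z\sigma_u^mF-\cE_\zeta(u,F)+\cQ_\zeta(u-P,q).\]
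Lemma \ref{trace}(a,c) gives $\cQ_\zeta(u-P,u-P)\leq C\Gamma$. The claim now follows from Lemma \ref{green} and \eqref{aclose}.

Apply \eqref{dual} with $q=(g^\zeta)^2$, and write $\cQ=\cQ_\zeta(g^\zeta,g^\zeta)$. By \eqref{Q}, we have $\cQ_\zeta(q,q)\leq4\cQ\max(g^\zeta)^2$. By \eqref{maxg}, replacing $J_\zeta$ with $a_\zeta$ in $\cT(g)$ costs at most
\[Cm^2\sum_\zeta\psi(\zeta)\Gamma(\zeta)^{1/2}\big(\min g^\zeta+\sqrt{m\cQ}\big)\sqrt{\cQ}\leq\alpha\cD(g)+C_\alpha m\sum_\zeta\psi(\zeta)\Gamma(\zeta)\min(g^\zeta)^2.\]
The last sum is at most $C\av\Gamma$, by Lemma \ref{osc}. After the replacement, collecting the coefficient of each $g(\eta)^2$ and using \eqref{rho} gives exactly $\frac m2\av{\mathsf D}$. Now apply Lemma \ref{div}.
\end{proof}

\section{Smooth currents imply small fluctuations}
We now compare the law of $\eta_t$ with $\psi$, up to the time when $\eta_t$ leaves a neighborhood of the flow. Lemma \ref{first} says that the currents move $\psi$ in almost the same way as the flow does.

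\subsection{The density $g_t$}
A \emph{gauge} on a time interval is a maximum $\Xi_t(\eta)=\max_i\Xi^i_t(\eta)$ of finitely many nonnegative \emph{components}, continuous in $t$, with two properties. Interfaces with $\Xi_t\leq2$ are regular at time $t$. For these interfaces, each component changes by $o(1)$ under a flip or a time shift of at most $m^{-2}$.

Let $\cG_t=\{\Xi_{t'}\leq1\}$, where $t'$ is $t$ rounded down to a multiple of $m^{-2}$. Define
\[\tau=\inf\{t:\Xi_t(\eta_t)\geq\tfrac12\},\qquad\tau_*=\inf\{t:\eta_t\notin\cG_t\}.\]
If $\tau>0$, then $\Xi_\tau(\eta_\tau)=\frac12+o(1)$ and $\tau<\tau_*$.

\begin{lemma}\label{FK}
There is a constant $C_0$, independent of the gauge, with the following property. Suppose that $W_t(\eta)$ and $b(t)$ are such that every $g\geq0$ supported on $\cG_t$ satisfies
\begin{equation}\label{form}
\av{C_0m\Gamma+2W_t}\leq\tfrac18\cD(g)+b(t)\|g\|^2.
\end{equation}
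Then, for every event $E$ depending only on the slopes,
\[\mathbb E\Big[e^{\int_0^tW_s(\eta_s)ds};\ \tau_*>t,\ \eta_t\in E\Big]\leq Cm\,e^{\frac12\int_0^tb}\;\bP_t(E)^{1/2}.\]
\end{lemma}
\begin{proof}
Let $f_t(\eta)$ be the left side with $E$ replaced by the single interface $\eta$, and let $g=g_t=f_t/\psi$. Our initial law gives $\|g_0\|^2\leq C\sqrt m$. When $\cG_t$ changes, $\|g\|^2$ can only decrease. Between such times,
\[\frac d{dt}\|g\|^2=2\sum_\eta f_t\,\cL g+\av{2W_t-\partial_t\log\psi}.\]

We estimate the first term using \eqref{gen}. For rearrangements, $f_t^\zeta=\psi(\zeta)\rho g^\zeta$. The identity
\[(\rho g-\rho'g')(g-g')=\tfrac12(\rho+\rho')(g-g')^2+\tfrac12(\rho-\rho')(g^2-g'^2)\]
and the bound $\rho\geq\frac12$ give
\[2\sum_\eta f_t\,\cL^{\rm re}g\leq-\frac14\cD(g)-\frac{m^3}4\sum_\zeta\psi(\zeta)\cQ_\zeta\big(\rho,(g^\zeta)^2\big).\]
For arrivals, use $2g(g'-g)\leq g'^2-g^2$. Together, these show that
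\[2\sum_\eta f_t\,\cL g\leq-\tfrac14\cD(g)+\cT(g),\]
where $\cT$ is formed from the solution $u$ of \eqref{HS} and from $P=\frac m2(\rho-1)$. This choice is allowed, since $P=\kappa+O(1/m)$ in $C^2$.

The velocity of $u$ is $\partial_th$, so the main term in Lemma \ref{first} cancels the one in \eqref{dpsi}. With $\alpha=\frac18$, we obtain
\[\frac d{dt}\|g\|^2\leq-\tfrac18\cD(g)+\av{C_0m\Gamma+2W_t}\leq b(t)\|g\|^2.\]
Finally, Cauchy--Schwarz gives $f_t(E)\leq\|g_t\|\,\psi(E\cap\cG_t)^{1/2}$, and $\psi(E\cap\cG_t)\leq Cm\,\bP_t(E)$.
\end{proof}

\subsection{Second estimate}
A component of the gauge that is rarely large under $\bP_t$ is unlikely to cause the stopping time $\tau$.

\begin{lemma}\label{second}
Let $\eps(t)$ be increasing, and consider a gauge on $[0,T+1/m]$. Suppose that \eqref{form} holds with $W=0$ and $\int_0^tb\leq Bm\eps(t)^2$. Suppose also that $\Xi^i$ depends only on the slopes, and that $\bP_t[\Xi^i_t\geq\frac14]\leq e^{-(B+2)m\eps(t)^2}$. Then
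\[\PP\big[\tau\leq T,\ \Xi^i_\tau(\eta_\tau)\geq\tfrac12\big]\leq Cm^5(1+T)\,e^{-m\eps(0)^2}.\]
\end{lemma}
\begin{proof}
The case $\tau=0$ has probability at most $C\sqrt m\,e^{-2m\eps(0)^2}$, so suppose that $\tau>0$. The total jump rate is at most $m^4$. With conditional probability at least $1/e$, there is thus no jump during $(\tau,\tau+m^{-4}]$, and throughout that interval $t<\tau_*$ and $\Xi^i_t\geq\frac14$. The probability in question is therefore at most
\[e\,m^4\int_0^{T+1/m}\PP\big[\tau_*>t,\ \Xi^i_t(\eta_t)\geq\tfrac14\big]\,dt.\]
By Lemma \ref{FK}, the integrand is at most $Cm\,e^{-m\eps(t)^2}$.
\end{proof}

The mean height does not depend only on the slopes, but we can control it directly. Until time $\tau$, no particle is discarded, and each arrival adds $2/m^2$ to $\int\eta$. Meanwhile, $\frac d{dt}\int h=\iint\sigma$. Thus $\bar w$ equals $O(1/m)$ plus $2/m^2$ times a compensated Poisson process of rate $O(m^2)$. The exponential maximal inequality gives
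\begin{equation}\label{mass}
\PP\Big[\sup_{t\leq\tau\wedge T}|\bar w|\geq r\Big]\leq2e^{-cm^2r^2/(1+T)}\qquad\text{for }C/m\leq r\leq1.
\end{equation}

\section{Proof of Theorem \ref{rate}}
(a) Set $\eps(t)=3\eps e^{\gamma t}$, and use the gauge
\[\Xi_t=\max\Big\{\frac{|\bar w|}{\eps(t)},\ \frac{\sqrt{\Gamma^\circ}}{R\,\eps(t)}\Big\}.\]
By Lemma \ref{conc}, we can choose $R$, independently of $\gamma$, so that the second component exceeds $\frac14$ with $\bP_t$-probability at most $e^{-3m\eps(t)^2}$. On $\cG_t$, we have $\Gamma\leq C_1\eps(t)^2$ with $C_1=4(1+R^2)$. So \eqref{form} holds with $W=0$ and $b=C_0C_1m\eps(t)^2$.

Take $\gamma=C_0C_1/2$, so that $\int_0^tb\leq m\eps(t)^2$. Then choose $\eps_0$ small enough that $\Xi_t\leq2$ implies regularity up to time $T+1/m$. Lemma \ref{basic}(c) shows that $\Xi$ is a gauge. By Lemma \ref{second} and \eqref{mass},
\[\PP[\tau\leq T]\leq Cm^5e^{-9m\eps^2}+2e^{-cm^2\eps^2}\leq e^{-m\eps^2},\]
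where we used $m\eps^2\geq\log m$. On the event $\tau>T$, we have $\|w\|_\infty\leq C\eps$ up to time $T$.

(b) Take $\eps=\sqrt{\log m/m}$ above. Lemma \ref{FK} then gives
\[\PP[\eta_t\in E]\leq1/m+m^C\,\bP_t(E)^{1/2}\]
for every event $E$ depending only on the slopes. Divide the columns into $n=\lceil A\log m\rceil$ blocks of nearly equal length. Under $\bP_t$, the sums of the increments of $w$ over these blocks are independent. By the Berry--Esseen theorem, each exceeds $c'(mn)^{-1/2}$ in absolute value with probability at least $\frac12$.

Let $E$ be the event that none of them does, and choose $A$ so that $m^C2^{-n/2}\leq1/m$. Outside $E$, we have $\|w\|_\infty\geq\frac12c'(mn)^{-1/2}$, which proves the claim.\qed

\section{Proof of Theorem \ref{finger}}
Here $h=Qt$, so $\chi=\frac14$, $\kappa=0$, $\rho=1$, and $\psi=2^{-m}$. The growth rate $\gamma$ used in the last section is too large to reach the time $t_m$. To improve it, we treat short waves with Lemma \ref{second} and follow the finitely many long waves with martingales.

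\subsection{Short waves}
Fix integers $K$ and $\ell$, and let $\Pi$ remove the Fourier modes with $|k|\leq K$. Define
\[Y_k=\frac1m\sum_je^{-2\pi ikj/m}\xi_{j-1}\xi_j,\qquad Y_k^\ell=\frac1m\sum_je^{-2\pi ikj/m}\xi_{j-1}\,\frac{\xi_j+\dots+\xi_{j+\ell-1}}\ell,\]
\[\Gamma^\sharp=\|\Pi w\|_\infty^2+\|\Pi w\|_{1/2}^2+\|\Pi\nu\|_{-1/2}^2+\sum_{|k|\leq K}|Y_k^\ell|^2.\]
Since $4\nu=\xi_j-\xi_{j-1}-\xi_{j-1}\xi_j$, we have $\hat\nu(k)=-\frac14Y_k+O(K/m)$ for $|k|\leq K$.

\begin{lemma}\label{conc2}
Given $B'$, we can choose $K$ arbitrarily large, and then $\ell$ and $r_0>0$, so that $\bP_t[\Gamma^\sharp\geq r]\leq e^{-B'mr}$ for $m^{-1}\log^{3/2}m\leq r\leq r_0$ and large $m$.
\end{lemma}
\begin{proof}
For the first three terms, repeat the proof of Lemma \ref{conc}. Removing the low modes improves the bounds on $\|\mathbf T\|^2$ and $\sum c_j^2$ to $C/(Km)$, so it suffices to take $K$ large.

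The real and imaginary parts of $Y_k^\ell$ are centered quadratic forms with $\|\mathbf S\|_{HS}^2\leq1/(m\ell)$ and $\|\mathbf S\|\leq1/m$. By \eqref{HW}, the last term exceeds $r/4$ with probability at most
\[CK\exp\big(-cm\min\{\ell r/K,\sqrt{r/K}\}\big).\]
Now take $\ell$ large and $r_0$ small.
\end{proof}

In case (b) of the theorem, let $\gamma=\omega$. In case (a), assume $\beta<\frac12$ and let $\gamma=\beta/(2A)$. Either way, $\omega_k\leq\gamma$ for all $k$. Given $L\geq1$ and $\delta\in(0,1)$, set
\[\eps(t)^2=\frac{L^2e^{2\gamma t}+e^{3\gamma t/2}\log^2m}m,\qquad
\Xi_t=\frac1{\eps(t)}\max\Big\{\frac{|\bar w|}\delta,\ \frac{\sqrt{\Gamma^\circ}}R,\ \frac{\sqrt{\Gamma^\sharp}}\delta,\ \sum_{k=1}^Kk|\hat w(k)|\Big\}.\]
We will choose $K$, $\ell$, and $R$ next, with $K\geq k_*$ in case (b), and then a small $\eps_0$. Let $T_m=O(\log m)$ be the time at which $\eps(T_m)=\eps_0$. For small $\eps_0$, the function $\Xi$ is a gauge on $[0,T_m+1/m]$. Note that
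\begin{equation}\label{epsgrow}
\eps(s)^2\leq e^{-3\gamma(t-s)/2}\,\eps(t)^2\qquad\text{for }s\leq t.
\end{equation}

\begin{lemma}\label{short}
We can choose $K$, $\ell$, and $R$ so that, for all small $\eps_0$, the following holds with probability $1-o(1)$. If $\tau\leq T_m$, then the first three components of $\Xi$ are less than $\frac12$ at time $\tau$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a local term.} On $\cG_t$, for large $m$,
\[\Gamma\leq C\eps(t)^2+C\sum_{|k|\leq K}|Y_k|^2\leq C'\eps(t)^2+C\sum_{|k|\leq K}2\Re\big(\overline{Y_k}(Y_k-Y_k^\ell)\big),\]
with absolute constants. We used $|Y|^2\leq2\Re(\overline Y(Y-Y'))+|Y'|^2$. Telescoping gives
\[m(Y_k-Y_k^\ell)=\sum_jb_{j,k}\,(\xi_{j-1}-\xi_j),\qquad b_{j,k}=\sum_{r=1}^{\ell-1}\frac{\ell-r}\ell\,e^{-2\pi ik(j-r)/m}\,\xi_{j-r-1}.\]
By \eqref{grad}, it follows that
\[m\sum_k2\Re\big(\overline{Y_k}(Y_k-Y_k^\ell)\big)=\sum_{\Rem(\eta)}\Theta_\eta-\sum_{\Add(\eta)}\Theta_\eta,\qquad\Theta_\eta(j):=4\Re\sum_k\overline{Y_k}\,b_{j,k}.\]

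\emph{Step 2: bounding the local term.} In this step, constants may depend on $K$ and $\ell$. The function $\Theta_\eta$ is bounded. A flip in column $j$ changes it by $O(1)$ in columns $j+1,\dots,j+\ell$, and by $O(1/m)$ in all other columns, including $j$. Hence the average $\Theta_\eta^*$ of $\Theta_\eta$ over $\Add(\eta)$ changes by $O(1/m)$. Using $|\Add|=|\Rem|$ and writing $\eta=\zeta+z$,
\[\Big\langle\sum_\Rem\Theta-\sum_\Add\Theta\Big\rangle=\sum_\zeta\psi(\zeta)\sum_{z\in\Add(\zeta)}\big(\Theta_\zeta(z)-\Theta_\zeta^*\big)\,g(\zeta+z)^2+O(\|g\|^2).\]
The inner coefficients are bounded and sum to zero, so the inner sum is at most $Cm\osc\,(g^\zeta)^2$. By Lemma \ref{osc}, the whole expression is at most $\alpha\cD(g)+C_\alpha\|g\|^2$, for any $\alpha>0$.

\emph{Step 3: choosing the constants.} Since $m\eps(t)^2\geq\log^2m$, the constant $C_\alpha$ is negligible for large $m$. So \eqref{form} holds with $W=0$ and $b=C_1m\eps(t)^2$, where $C_1$ does not depend on $L$, $\delta$, $K$, $\ell$, or $R$. By \eqref{epsgrow}, $\int_0^tb\leq Bm\eps(t)^2$ with $B=C_1/\gamma$.

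Choose $R$ by Lemma \ref{conc}, and $K$ and $\ell$ by Lemma \ref{conc2}, so that the second and third components satisfy the hypothesis of Lemma \ref{second}. That lemma bounds their failure probability by $Cm^6e^{-\log^2m}$. The first component is handled by \eqref{mass}.
\end{proof}

From now on, constants may depend on all parameters except $\eps_0$. In particular, $\Gamma\leq C\eps(t)^2$ on $\cG_t$.

\subsection{The martingales $M_k(t)$}
For $1\leq k\leq K$, consider the harmonic function $U=e^{-2\pi ikx-2\pi k(y-Qt)}$. Its average over the cell of a site $z$ is $c_mU(z)$, where $c_m=1+O(m^{-2})$ does not depend on $z$. Define
\begin{equation}\label{X}
X_k=\frac1{c_m}\int_\TT\int_{Qt}^{\eta(x)}U\,dy\,dx=\hat w(k)+O(\|w\|_\infty^2+1/m).
\end{equation}
Adding a site $z$ increases $X_k$ by $2m^{-2}U(z)$. For fixed $\eta$, evaluating the inner integral shows that $\partial_tX_k=2\pi kQX_k$. Let
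\[M_k(t)=X_k(t)-X_k(0)-\int_0^t(\partial_s+\cL)X_k\,ds,\]
which is a martingale up to time $\tau$. The real and imaginary parts of $U$ are potentials with $\sigma_U=0$, and $U$ has velocity $v=-2\pi k\,e^{-2\pi ikx}$. We first check that arrivals almost conserve $X_k$.

\begin{lemma}\label{arr}
For regular $\eta$, we have $|\cL^{\rm ar}X_k(\eta)|\leq C\Gamma$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of finite-energy functions that vanish on $\Add(\eta)$. Such functions vanish on at least $cm$ sites of the lowest row, so Lemma \ref{trace}(a) gives $\|F_0\|_{1/2}^2\leq C\cE_\eta(F)$ on $\mathcal H$. Let $G\in\mathcal H$ satisfy
\[\cE_\eta(G,F)=\frac2{m^2}\sum\sigma^mF\qquad\text{for all }F\in\mathcal H.\]

Let $u$ be the potential of Example \ref{flat}. By Lemma \ref{trace}(a,c), there is a $\tilde u$ with $\tilde u_0=u_0$ and $\cE_\eta(\tilde u)\leq C\Gamma$. Then $F=u-\tilde u-G$ lies in $\mathcal H$, and Lemma \ref{green} gives
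\[\cE_\eta(F)=\cE_\eta(u,F)-\frac2{m^2}\sum\sigma^mF-\cE_\eta(\tilde u,F)\leq C\Gamma^{1/2}\cE_\eta(F)^{1/2}.\]
Hence $\|G_0\|_{1/2}=\|F_0\|_{1/2}\leq C\Gamma^{1/2}$ and $\cE_\eta(G)\leq C$.

Since $\sigma^m$ is constant on horizontal lines, $\sum\sigma^mU=0$. Also $\cE_\eta(G,H_\eta U)=0$, because $H_\eta U$ minimizes energy. Thus
\[\cL^{\rm ar}X_k=\frac2{m^2}\sum\sigma^m\,(H_\eta U-U)=-\cE_\eta(G,U).\]
Lemma \ref{green}, applied to $U$ and $G$, bounds this by $C\Gamma$.
\end{proof}

We write $\mathrm{QV}_t$ for the predictable quadratic variation of a real martingale.

\begin{lemma}\label{linear}
With probability $1-o(1)$, for all $t\leq\tau\wedge T_m$, all $1\leq k\leq K$, and all $a\in\{1,i,e^{i\pi/4}\}$,
\begin{align}
\Big|X_k(t)-X_k(0)-\omega_k\int_0^tX_k\,ds-M_k(t)\Big|&\leq C\eps(t)^2,\label{drift}\\
\big|m\,\mathrm{QV}_t(\Re aM_k)-2\pi kt\big|&\leq C\eps(t).\label{qv}
\end{align}
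\end{lemma}
\begin{proof}
\emph{Step 1: the drift.} By \eqref{gen}, $m\av{\cL^{\rm re}X_k}$ equals the quantity $\cT(g)$ formed from $u=P=U$. For the velocity of $U$, integration by parts and \eqref{X} give $\Lambda_v=-(2\pi k)^3X_k+O(\Gamma)$. Since $\omega_k=2\pi kQ-(2\pi k)^3$, Lemmas \ref{first} and \ref{arr} show that
\[W=\pm m\Re a\big((\partial_t+\cL)X_k-\omega_kX_k\big)\]
satisfies \eqref{form} with $b=Cm\eps(t)^2$.

\emph{Step 2: the variation.} Let $U^a=\Re aU$, and define
\[r_\zeta(z)=\sum_{z'}c_\zeta(z,z')\big(U^a(z)-U^a(z')\big)^2,\qquad S(\eta)=\sum_{z\in\Rem(\eta)}r_{\eta-z}(z).\]
Then $m\frac d{dt}\mathrm{QV}_t(\Re aM_k)=S+O(1/m)$, where the error comes from arrivals. Lemma \ref{green} with $F=H_\zeta U^a$, together with Lemma \ref{basic}(b), gives
\[\sum_zr_\zeta(z)=2\cQ_\zeta(U^a,U^a)=4\pi k\int_\TT U^a(x,Qt)^2\,dx+O(\Gamma^{1/2})=2\pi k+O(\Gamma^{1/2}).\]
Also $\sum_{z\in\Add(\zeta)}1/N(\zeta+z)=1+O(1/m)$. Therefore, in
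\[\av{S-2\pi k}=\sum_\zeta\psi(\zeta)\sum_{z\in\Add(\zeta)}\Big(r_\zeta(z)-\frac{2\pi k}{N(\zeta+z)}\Big)g(\zeta+z)^2,\]
the inner sum is at most $C\osc\,(g^\zeta)^2+C\Gamma^{1/2}\min(g^\zeta)^2$ in absolute value.

Fix a terminal time $t\leq T_m$. By Lemma \ref{osc}, the functions $W_s=\pm m\eps(t)(S-2\pi k)$ satisfy \eqref{form} for $s\leq t$, with $b(s)=C+Cm\eps(t)\eps(s)$.

\emph{Step 3: conclusion.} In both steps, $\int_0^tb\leq Cm\eps(t)^2$. By Lemma \ref{FK} and Markov's inequality, for a large enough $C'$,
\[\PP\Big[\tau_*>t,\ \int_0^tW_s\,ds>C'm\eps(t)^2\Big]\leq Cm\,e^{-\log^2m}.\]
Take a union bound over the times $t\in m^{-10}\mathbb{Z}\cap[0,T_m]$. The integrands in \eqref{drift} and \eqref{qv} are $O(m^3)$, so the bounds extend to the times in between.
\end{proof}

\subsection{Long waves}
Let $\tau'$ be the earlier of $\tau\wedge T_m$ and the first time \eqref{qv} fails, so that $\tau'=\tau\wedge T_m$ with probability $1-o(1)$. We stop the martingales at $\tau'$. For small $\eps_0$,
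\begin{equation}\label{qv2}
m\,\mathrm{QV}_t(\Re aM_k)\leq2\pi kt+1\qquad\text{for all }t.
\end{equation}
Initially, $\sqrt m\,(w-\bar w)$ converges to a Brownian bridge minus its mean. By \eqref{X} and Lemma \ref{conc}, $\sqrt m\,X_k(0)$ is bounded in $L^2$. It converges to a rotation-invariant complex Gaussian of variance $(2\pi k)^{-2}$.

Solving the linear equation \eqref{drift}, and using \eqref{epsgrow}, \eqref{X}, and $\omega_k\leq\gamma$, we find that with probability $1-o(1)$,
\begin{equation}\label{duhamel}
\hat w(k,t)=e^{\omega_kt}\Big(X_k(0)+\int_0^te^{-\omega_ks}dM_k(s)\Big)+O(\eps(t)^2)\qquad\text{for all }t\leq\tau'.
\end{equation}

Suppose first that $\omega_k<\gamma$. By \eqref{qv2} and Doob's inequality on dyadic intervals, $\sqrt m\sup_s|M_k(s)|/(1+s)$ is tight. Integrating by parts, the main term of \eqref{duhamel} is at most a tight random multiple of
\[m^{-1/2}(1+t)^2e^{\max(\omega_k,0)t}.\]
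Since $\eps(t)\geq m^{-1/2}\max(e^{\gamma t},\log m)$, this is $o(\eps(t))$, uniformly in $t$ and in probability.

\medskip
\noindent\emph{Proof of (a).} Here every $\omega_k$ is less than $\gamma$. For small $\eps_0$, with probability $1-o(1)$, the fourth component of $\Xi$ therefore stays below $\frac14$ up to time $\tau\wedge T_m$. By Lemma \ref{short}, $\PP[\tau\leq T_m]\to0$. Since $\eps(A\log m)\leq Cm^{-1/2+\beta/2}\log m$, we have $A\log m<T_m$, and the claim follows.\qed

\medskip
\noindent\emph{Proof of (b).} The one remaining mode is $k_*$. Its main term in \eqref{duhamel} is $m^{-1/2}e^{\omega t}Z_m(t)$, where
\[Z_m(t)=\sqrt m\,\Big(X_{k_*}(0)+\int_0^te^{-\omega s}dM_{k_*}(s)\Big).\]
By \eqref{qv2} and Doob's inequality,
\begin{equation}\label{Z}
\mathbb E\sup_t|Z_m(t)|^2\leq C_2,\qquad\mathbb E\sup_{t\geq T}|Z_m(t)-Z_m(T)|^2\leq C_2(1+T)e^{-2\omega T},
\end{equation}
where $C_2$ depends only on $Q$. If $\sup|Z_m|\leq L/(4k_*)$, then the fourth component of $\Xi$ is at most $\frac14+C\eps_0+o(1)<\frac12$ up to time $\tau'$. With Lemma \ref{short}, this gives
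\begin{equation}\label{alive}
\PP[\tau\leq T_m]\leq16k_*^2C_2/L^2+o(1).
\end{equation}

For fixed $T$, we have $m^{-1/2}e^{\omega t}=o(\eps(t))$ on $[0,T]$, so the same argument gives $\PP[\tau'\leq T]\to0$. The jumps of $\sqrt m\,M_{k_*}$ are $O(m^{-3/2})$, and \eqref{qv} identifies its limiting covariation. We apply the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, conditionally on $\eta_0$. It shows that $\sqrt m\,M_{k_*}$ converges to a complex Brownian motion of variance $4\pi k_*t$, independent of the limit of $\sqrt m\,X_{k_*}(0)$. By \eqref{Z}, for every fixed $s$, the variable $Z_m(t_m-s)$ converges in law to a rotation-invariant complex Gaussian of variance
\[\frac1{4\pi^2k_*^2}+\frac{2\pi k_*}\omega=\frac{Q}{4\pi^2k_*^2\,(Q-4\pi^2k_*^2)}.\]

Now $\eps(t_m-s)\to Le^{-\omega s}$, so $t_m-s<T_m$ once $s$ is large. On the event $\tau>T_m$, the mean and the short waves contribute at most $\delta\eps(t)+O(1/m)$ to $\|w\|_\infty$. Hence, outside an event of probability at most the right side of \eqref{alive},
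\[\Big\|e^{\omega s}w(\cdot,t_m-s)-2\Re\big(Z_m(t_m-s)\,e^{2\pi ik_*x}\big)\Big\|_\infty\leq\delta L+Ce^{-\omega s}+o(1).\]
Choose $L$ large, then $\delta$ small, and then $s$ large. This proves the first claim.

Since $Z\neq0$ almost surely, it follows that there are $s,a_0>0$ such that $\|w(\cdot,t_m-s)\|_\infty\geq a_0$ with probability at least $1-\beta/2$, for large $m$. This bounds $\tau_a$ from above for all $a\leq a_0$. Next choose $L$ so that the right side of \eqref{alive} is below $\beta/2$. On the event $\tau>T_m$, we have $\|w\|_\infty\leq C\eps(t)$ up to time $T_m$. Thus $\tau_a>t_m-s'$ as soon as $s'$ is large enough that $CLe^{-\omega s'}<a$ and $t_m-s'<T_m$.\qed

\section{Concluding Remarks}
The two bounds in Theorem \ref{rate} differ by a factor of $\log m$, and we expect the true order to be $m^{-1/2}$. The loss comes from the norms of order $\pm\frac12$ in $\Gamma$, whose squares have mean of order $\log m/m$ under $\bP_t$. Adding a quadratic correction to $\log\psi$ might remove it.

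Our hypotheses are restrictive in several ways. The front starts in local equilibrium; a deterministic initial path would need a separate estimate showing that it relaxes quickly. The model has no overhangs, so it cannot follow a flow past the time when its slope reaches $\pm1$. For the same reason, Theorem \ref{finger} describes the birth of fingers, up to a small macroscopic amplitude, and says nothing about fully developed Saffman--Taylor fingers or the selection of their width.

Finally, our results concern DLA with surface tension only. They do not apply to the original rule of Witten and Sander, and they do not improve the exponent of \cite{Dar} for IDLA itself. A natural step toward classical DLA would be to let $Q$ grow with $m$, so that the capillary length shrinks toward the lattice spacing.

\end{document}
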